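# TeV-scale Lepton Number Violation: When Neutrinoless Double Beta Decay Excludes Leptogenesis and When It Does Not

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neutrinoless double beta ($0\nu\beta\beta$) decay signal caused by TeV-scale particles is widely taken to rule out high-scale leptogenesis. We examine this inference analytically in a simplified model with a second scalar doublet and a singlet fermion. For a Majorana singlet, we bound the washout exponent from below by the decay amplitude and the masses alone. This extends the known exclusion from sample spectra to a continuous range of masses and all perturbative couplings. For a Dirac singlet the inference fails. The new particles can dominate the decay at a half-life of $10^{27}$ yr while more than 80% of the baryon asymmetry survives, even with all lepton flavors in equilibrium. Leptogenesis then places an upper bound of a few TeV on the scale of the mediators.

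## I. Introduction

Electroweak sphalerons conserve $B-L$, so an asymmetry made in heavy-neutrino decays can become today's baryon asymmetry [1]. This requires that no other source of lepton number violation (LNV) reaches equilibrium in between [2]. Laboratory searches for LNV therefore test physics at scales far beyond their direct reach.

This argument was made quantitative for same-sign dileptons at colliders in Ref. [3]. It was applied to $0\nu\beta\beta$ decay through operators of dimension seven and higher in Refs. [4, 5], which concluded that such a signal implies efficient washout.

Harz, Ramsey-Musolf, Shen and Urrutia Quiroga [6] replaced the dimension-nine operator by its mediators, a doublet $S$ and a Majorana singlet $F$. They solved the Boltzmann equations numerically for $m_F=1$ TeV and three values of $m_S$. In each case an observable signal was incompatible with standard thermal leptogenesis.

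Exceptions are known. An asymmetry can be protected by an unequilibrated lepton flavor [7], by right-handed electrons [8], by an additional conserved charge [9], or by a late breaking of lepton number [10]; see also Ref. [11]. We use none of these.

Two other observations are closer to our work. Approximate lepton number conservation suppresses washout in low-scale seesaw models [12]. For dimension-seven nucleon decay, Ref. [13] noted that survival of the asymmetry bounds the couplings of the mediators from above. To our knowledge, neither has been shown to reconcile leptogenesis with a $0\nu\beta\beta$ signal dominated by TeV-scale mediators.

We ask two questions:

- Does the exclusion of Ref. [6] hold for general masses and couplings, once $S$ is allowed to carry an asymmetry?
- Does every TeV-scale mechanism of $0\nu\beta\beta$ decay lead to the same exclusion?

Write the surviving fraction of the asymmetry as $e^{-W}$. Using Boltzmann equations with leading-order rates, we find the following.

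- For a Majorana singlet, an observable signal implies $W\ge20\,[\min(m_S,m_F)/100\ \mathrm{GeV}]^4$. This holds for $0.32\le m_F/\mathrm{TeV}\le20$, any $m_S$, and all perturbative couplings.
- For a Dirac singlet, $W$ is quadratic in the decay amplitude, and we determine it to within a factor of 2.3. It can be well below one for a signal at the present experimental limit.
- In the Dirac case, a signal and successful leptogenesis together require $(m_S^4m_F)^{1/5}$ to lie below a few TeV.

Section II defines the models and Section III derives the washout. Sections IV and V treat laboratory constraints and $0\nu\beta\beta$ decay. Section VI combines these results, and Section VII concludes. Reaction densities are computed in the Appendix.

## II. A simplified model with two variants

As in Ref. [6], heavy right-handed neutrinos generate the light neutrino masses and the primordial asymmetry. They do not couple to the TeV-scale fields. These fields are a scalar doublet $S$, with the quantum numbers of the Higgs $H$, and a right-handed singlet $F$:

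$$
\mathscr L=\Big(g_Q\,\overline QSd_R+\sum_\alpha g_\alpha\overline L_\alpha\tilde SF+\mathrm{h.c.}\Big)-m_S^2S^\dagger S .\tag{1}
$$

Here $\tilde S=i\tau^2S^*$, the quarks belong to the first generation, and $g_L^2=\sum_\alpha|g_\alpha|^2$. We complete Eq. (1) in two ways:

$$
\mathscr L_{\rm M}=-\tfrac12m_F\overline{F^c}F+\mathrm{h.c.},\qquad
\mathscr L_{\rm D}=-m_F\overline{F'^c}F+y\,\overline L_e\tilde HF'+\mathrm{h.c.}\tag{2}
$$

**Model M** is the model of Refs. [6, 14]. It generates a short-range operator of dimension nine with coefficient

$$
A_9=\frac{|g_Qg_e|^2}{\Lambda^5},\qquad\Lambda^5\equiv m_S^4m_F .\tag{3}
$$

**Model D** contains a second singlet $F'$, which joins $F$ in a Dirac fermion $\Psi$. We assign $L(F)=1$, $L(F')=-1$ and $L(S)=0$. Then $y$ is the only LNV coupling, as in the linear seesaw [15], and a small value is technically natural.

Integrating out $\Psi$ gives $(g_ey/m_F)(\overline L_e\tilde S)(\tilde H^TL_e^c)$. Exchange of the charged component of $S$ then gives, up to a phase,

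$$
\mathscr L_{\rm eff}=\frac{v}{\sqrt2}A_7\,(\bar u_Ld_R)(\bar e_L\nu_L^c)+\mathrm{h.c.},\qquad
A_7=\frac{|g_Qg_ey|}{m_S^2m_F},\tag{4}
$$

with $v=246$ GeV. This long-range interaction descends from a dimension-seven operator. Tree-level completions of such operators are classified in Ref. [16].

We will illustrate model D with two points. Both have $m_F=1.5$ TeV and $(g_e,g_\mu,g_\tau)=(1,\,3\times10^{-3},\,0.1)$. They differ in the scalar sector:

- Point A has $m_S=0.5$ TeV and $g_Q=0.05$.
- Point B has $m_S=1$ TeV and $g_Q=0.08$.

The relevant values of $y$ will be near $10^{-7}$.

Model D adds no neutrino mass at tree level. A coupling $y_D\overline L_e\tilde HF$, or a ratio $\epsilon=\langle S\rangle/\langle H\rangle\neq0$, would give

$$
\delta m_{ee}=y\,(y_D+g_e\epsilon)\,v^2/m_F .
$$

At both points this is below 2 meV if $|y_D+g_e\epsilon|\lesssim3\times10^{-7}$.

That condition is radiatively stable. Let $S$ and $F$ have charge $X=1$, and let $d_R$ and $F'$ have $X=-1$. All the couplings of model D conserve $X-L/2$, which forbids $y_D$ and $\epsilon$. The down-quark Yukawa coupling $y_d$ breaks this symmetry. Loops therefore induce terms of order $3g_Qg_ey_d/16\pi^2\approx2\times10^{-8}$, times a logarithm.

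## III. Leptogenesis

### A. Framework

We follow an existing asymmetry from $T_1=20$ TeV down to sphaleron freeze-out at $T_{\rm sph}=132$ GeV [17]. In this range all Standard Model (SM) Yukawa interactions are in equilibrium [18].

We also take the lepton flavors to be in mutual equilibrium. This removes the protection of Ref. [7] and leaves a single SM asymmetry, as in Ref. [6].

The Hubble rate is $T^2/M_0$, with $M_0=7\times10^{17}$ GeV. The Boltzmann equations are linearized in the chemical potentials. They use tree-level rates, vacuum masses and symmetric-phase kinematics.

We measure chemical potentials in units of $T$ and net densities in units of $T^3/6$. Species $i$ then has net density $k_i\mu_i$, where $k=1$ for a massless Weyl fermion and $k=2$ for a massless complex scalar. For the new fields,

$$
k_S=4\sigma_S,\qquad k_\Psi=2\sigma_F .
$$

The factors $\sigma_{S,F}$ decrease from 1 to 0 as the particles become nonrelativistic.

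Let $\ell_i$ be the $L-B$ charge of a species and $h_i$ its hypercharge. Summing over the SM,

$$
\sum k_i\ell_i^2=13,\qquad\sum k_i\ell_ih_i=-8,\qquad\sum k_ih_i^2=11 .\tag{5}
$$

Consider a reaction with equilibrium density $\gamma$ that raises some charge by $n$. Let $\mathcal A$ be the chemical potential of its products minus that of its reactants. Together with its inverse and their CP conjugates, it changes the density of that charge at the rate

$$
-12\,n\,\gamma\,\mathcal A/T^3 .\tag{6}
$$

### B. Washout through one weak coupling

Suppose that one coupling is small and that all other reactions are in equilibrium. Suppose also that the fast reactions conserve only hypercharge and an extension of $L-B$ to the new fields, which the weak reaction changes by $n$ units.

Equilibrium gives $\mu_i=\ell_iu+h_i\beta$ for two numbers $u$ and $\beta$. Vanishing total hypercharge is the condition that $\sum k_i\mu_i^2$ be stationary in $\beta$. The density of $L-B$ is therefore $\chi u$, where

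$$
\chi=\min_b\sum_ik_i(\ell_i+bh_i)^2\ \ge\ 13-\frac{64}{11}=\frac{79}{11}.\tag{7}
$$

The inequality holds because new species add non-negative terms to the sum.

The weak reaction conserves hypercharge, so $\mathcal A=nu$. Equation (6) then integrates to

$$
Y_{B-L}(T_{\rm sph})=e^{-W}Y_{B-L}(T_1),\qquad
W=12n^2M_0\int_{T_{\rm sph}}^{T_1}\frac{\gamma\,dT}{\chi\,T^6}.\tag{8}
$$

The conversion of $B-L$ into $B$ does not involve the weak coupling. The baryon asymmetry is thus reduced by the same factor $e^{-W}$.

Let the weak reaction be the decay of a particle $P$ with $g_P$ states and partial width $\Gamma_P$. Boltzmann statistics gives $\gamma=g_Pm_P^2TK_1(m_P/T)\Gamma_P/2\pi^2$. Since $\int_0^\infty z^3K_1(z)\,dz=3\pi/2$, we obtain

$$
W\le\frac{99\,n^2}{79\pi}\,\frac{g_P\Gamma_PM_0}{m_P^2}.\tag{9}
$$

The large couplings do not appear in this bound. That washout needs every coupling involved in the symmetry breaking is familiar from triplet leptogenesis [19].

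### C. The Dirac singlet

In model D we take $y$ to be the weak coupling. At points A and B, the decay rates of $S$ and $\Psi$ exceed the Hubble rate at $T\sim m_F$ by more than ten orders of magnitude. The equilibrium assumption is therefore accurate.

At leading order the only LNV reaction is $\Psi\leftrightarrow\overline L_e\overline H$, with $n=2$. Equations (5) and (7) give

$$
\chi=13-\frac{64}{11+\sigma_S}+2\sigma_F,\qquad\frac{79}{11}\le\chi\le\frac{29}{3}.\tag{10}
$$

Appendix A.1 evaluates Eq. (8) with full quantum statistics and gives the following.

**Result 1.** *In model D with $y$ as the weak coupling, $1\le m_F/\mathrm{TeV}\le10$ and any $m_S$, the baryon asymmetry is $e^{-W}$ times its value at $y=0$, where*

$$
W=\kappa\,\frac{|y|^2M_0}{m_F},\qquad0.038<\kappa<0.086 .\tag{11}
$$

At $y=0$ the TeV-scale sector conserves $B-L$. It then affects thermal leptogenesis only through the usual flavor and spectator factors.

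We have not computed higher-order corrections to $\kappa$, which come from thermal masses and from scatterings with an additional coupling. They remain proportional to $|y|^2$, because $y$ is the only source of LNV. Moreover, over 90% of the weight $z^3K_1(z)$ lies at $T<m_F$, where the corrections to singlet decay rates are perturbative [20].

At $T\gg m_F$ the ratio of the washout rate to the Hubble rate falls at least as fast as $|y|^2M_0/T$. The era above $T_1$ is therefore unimportant.

### D. The Majorana singlet

In model M we make no assumption about which coupling is small. As in Ref. [6], we keep $F$ in equilibrium with zero chemical potential, but we need this only for $T\le m_F$. Unlike Ref. [6], we evolve the asymmetry in $S$.

Let $q$ be the $L-B$ density of the SM particles, and let $p=4\sigma_S\mu_S$ be the net density of $S$. Equation (5) and hypercharge neutrality give

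$$
q=13u-8\beta,\qquad-8u+11\beta+p/2=0 .
$$

Here $\mu_H=\beta/2$ and $u=\mu_L+\mu_H$. Define $w=\mu_S-\mu_H$. Solving these relations gives

$$
u=\frac{11q-4p}{79},\qquad
w=\frac{p}{4\sigma_S}-\frac{16q-13p}{316},\qquad
B=12\mu_Q=\frac{3p-28q}{79}.\tag{12}
$$

The reactions fall into three classes.

| Class | Examples | Change in $(q,p)$, and imbalance, are multiples of |
|---|---|---|
| $t$ | $Fd\leftrightarrow LQ$, $\ F\overline Q\leftrightarrow L\bar d$, $\ F\overline L\leftrightarrow Q\bar d$ | $(1,0)$, and $u$ |
| $Q$ | $S\leftrightarrow Q\bar d$, $\ SS\leftrightarrow HH$ | $(0,1)$, and $w$ |
| $L$ | $F\leftrightarrow LS$, $\ S\leftrightarrow F\overline L$, $\ LS\leftrightarrow\overline L\,\overline S$, $\ LL\leftrightarrow\overline S\,\overline S$ | $(1,1)$, and $u+w$ |

These classes include all the TeV-scale processes of Ref. [6]. We assign a narrow window around each resonance to the decays and the remainder to the scatterings, so that every reaction density is non-negative. Equation (6) becomes

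$$
\dot q=-G_tu-G_L(u+w),\qquad\dot p=-G_Qw-G_L(u+w),\tag{13}
$$

where $G=12\sum n^2\gamma/T^3\ge0$ is summed over each class.

These equations obey a maximum principle for the norm

$$
\mathcal N=\max\big(|q|,\,|p|,\,|q-p|\big).
$$

Up to an overall sign there are three cases. In each we use Eq. (12) and $\sigma_S\le1$.

1. If $\mathcal N=q$, then $0\le p\le q$. Both $u$ and $u+w$ are at least $7\mathcal N/79$. Hence $\dot q\le-\frac7{79}(G_t+G_L)\,\mathcal N$.
2. If $\mathcal N=p$, then $0\le q\le p$. Both $w$ and $u+w$ are at least $\big(\frac1{4\sigma_S}-\frac3{316}\big)\mathcal N\ge\frac{19}{79\sigma_S}\mathcal N$. Hence $\dot p\le-\frac{19}{79\sigma_S}(G_Q+G_L)\,\mathcal N$.
3. If $\mathcal N=q-p$, then $p\le0\le q$. Both $u$ and $-w$ are at least $4\mathcal N/79$. Hence $\dot q-\dot p\le-\frac4{79}(G_t+G_Q)\,\mathcal N$.

Thus $\mathcal N$ never grows, and $\dot{\mathcal N}\le-\lambda\mathcal N$ with

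$$
\lambda=\min\Big\{\frac4{79}G_t,\ \frac{19}{79\sigma_S}(G_Q+G_L)\Big\}.\tag{14}
$$

Equation (12) also gives $|B|\le\frac{28}{79}\mathcal N$. Since $\mathcal N$ is monotonic, we may count the washout from any one temperature interval and ignore the rest.

We choose the interval $1\le z\le2$, where $z=m_F/T$. Appendix A.2 shows that in this interval

$$
\lambda\ge\frac{9}{158\pi^5}\,A_9\,m_F\min(m_S,m_F)^4\;T\,\mathrm{Ki}_2(z).\tag{15}
$$

Here $\mathrm{Ki}_r$ is the $r$-th repeated integral of $K_0$. Now use $T\,dt=M_0\,dz/m_F$ and $\int_1^2\mathrm{Ki}_2\,dz=\mathrm{Ki}_3(1)-\mathrm{Ki}_3(2)=0.161$ to obtain the second result.

**Result 2.** *In model M, let $320\ \mathrm{GeV}\le m_F\le T_1$ and $g_L^2,|g_Q|^2\le4\pi$. For every $m_S$, the final baryon asymmetry obeys $|B|\le\frac{28}{79}e^{-W}\mathcal N(T=m_F)$ with*

$$
W\ge2.9\times10^{-5}\,M_0\,A_9\,\min(m_S,m_F)^4 .\tag{16}
$$

The lower limit on $m_F$ keeps the chosen interval above the electroweak crossover. The bound has no gap at $m_S=m_F$, because the scatterings it relies on are always kinematically open.

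Equation (13) also changes the viable region at small $g_Q$. Reference [6] finds strong washout for $g_L\gtrsim10^{-6}$, or $g_L\gtrsim10^{-4}$ for nearly degenerate masses, with little dependence on $g_Q$. That calculation has no variable $p$.

If $g_Q=0$ and the scalar potential conserves $S$ number, however, $q-p$ is exactly conserved. For small $g_Q$, with the reactions of class $L$ in equilibrium, we apply Eq. (9) to $S\to Q\bar d$. Here $n=1$, $g_P=2$ and $\Gamma_P=3|g_Q|^2m_S/16\pi$, so

$$
W\le0.048\,|g_Q|^2M_0/m_S .
$$

Leptogenesis thus survives for $|g_Q|\lesssim1.7\times10^{-7}(m_S/\mathrm{TeV})^{1/2}$, however large $g_L$ is. Result 2 shows that this region gives no observable $0\nu\beta\beta$ decay.

## IV. Collider and flavor constraints

Reference [6] finds that dijet searches exclude $g_Q\gtrsim0.1$ for the scalar masses considered here. Points A and B lie below that value.

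Both points have $m_S<m_F$, so $pp\to e^\pm\Psi$ proceeds through an off-shell scalar, with the same vertices as in model M. For $(m_S,m_F)=(0.5,1)$ TeV and $g_Qg_e=10^{-3}$, Ref. [6] reports a cross section of $4.0\times10^{-8}$ pb at 14 TeV. Rescaling to the couplings of point A gives 0.1 fb, and the heavier singlet lowers this further.

The charged leptons in the final state have opposite signs. Same-sign decays have a branching ratio of order $|y/g_L|^2\lesssim10^{-13}$, so the collider argument of Ref. [3] does not apply. We have not recast the opposite-sign searches.

Flavor equilibrium is compatible with rare decays. With $x=m_F^2/m_S^2$, the one-loop branching ratio is [21]

$$
\mathrm{Br}(\mu\to e\gamma)=\frac{3\alpha\,|g_eg_\mu|^2}{64\pi G_F^2m_S^4}
\left[\frac{1-6x+3x^2+2x^3-6x^2\ln x}{6(1-x)^4}\right]^2 .\tag{17}
$$

This is $6\times10^{-14}$ at point A and smaller at point B. The MEG II limit is $1.5\times10^{-13}$ [22].

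In the plasma, the slowest flavor-changing rate is of order $|g_\mu/g_e|^2$ times the muon Yukawa rate [23]. The muon Yukawa interaction equilibrates near $5\times10^9$ GeV [18]. We therefore estimate that the flavors equilibrate below a few tens of TeV, as assumed in Section III.

## V. $0\nu\beta\beta$ decay

For model M, Ref. [6] places the reach of tonne-scale experiments near $\Lambda=10$ TeV. We accordingly call the short-range amplitude observable if

$$
A_9\ge(10\ \mathrm{TeV})^{-5}.\tag{18}
$$

For model D we use the chiral effective theory of Ref. [24], as evaluated in Ref. [25]. The interaction is written there as $\sqrt2G_FC_{SR}(\bar u_Ld_R)(\bar e_L\nu_L^c)$. Equation (42) of Ref. [25] states that the KamLAND-Zen limit for $^{136}$Xe, $T_{1/2}>3.8\times10^{26}$ yr [26], corresponds to $|C_{SR}|\lesssim2.8\times10^{-10}$ at 2 GeV.

Our Eq. (4) gives $|C_{SR}|=\eta v^3A_7/\sqrt2$. The factor $\eta\approx1.9$ combines $V_{ud}$ with the QCD running of the scalar density, which is the same as that of a quark mass. The decay rate is proportional to $|C_{SR}|^2$, so

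$$
A_7=8.6\times10^{-18}\ \mathrm{GeV}^{-3}\left(\frac{10^{27}\ \mathrm{yr}}{T_{1/2}}\right)^{1/2}.\tag{19}
$$

With the same nuclear input, a half-life of $10^{27}$ yr is equivalent to an effective Majorana mass of 14 meV. The seesaw contribution is below 4 meV for a hierarchical spectrum with normal ordering. The TeV-scale mechanism then dominates the rate.

An error of a factor of two in the nuclear matrix element would change $A_7^2$ by a factor of four.

## VI. Combined results and discussion

Thermal leptogenesis cannot produce a yield larger than the equilibrium abundance of three heavy neutrinos, about $1.2\times10^{-2}$. The observed value $Y_B=8.7\times10^{-11}$ therefore requires $W<18$, even for maximal CP violation.

**Model M.** Equations (16) and (18) give

$$
W\ge20\left(\frac{\min(m_S,m_F)}{100\ \mathrm{GeV}}\right)^4 .\tag{20}
$$

An observable signal thus excludes thermal leptogenesis for every $m_S\ge100$ GeV, throughout the range of Result 2. For TeV masses the exponent exceeds $2\times10^5$.

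**Model D.** Eliminating $y$ between Eqs. (4) and (11) gives

$$
W=\kappa\,\frac{M_0A_7^2\,\Lambda^5}{|g_Qg_e|^2}
=(0.20\text{–}0.45)\left(\frac{0.1}{|g_Qg_e|}\right)^2\left(\frac{\Lambda}{\mathrm{TeV}}\right)^5\frac{10^{27}\ \mathrm{yr}}{T_{1/2}} .\tag{21}
$$

For $T_{1/2}=10^{27}$ yr, the two points give:

| Point | $m_S$ (TeV) | $m_F$ (TeV) | $y$ | $W$ | Surviving fraction |
|---|---|---|---|---|---|
| A | 0.5 | 1.5 | $6.5\times10^{-8}$ | 0.07–0.17 | 0.84–0.93 |
| B | 1.0 | 1.5 | $1.6\times10^{-7}$ | 0.46–1.05 | 0.35–0.63 |

At point A, a signal at the present limit still gives $W<0.45$. Even if nuclear uncertainties and higher orders together multiplied the tabulated exponent by ten, more than 18% of the asymmetry would remain.

Point A also predicts $\mu\to e\gamma$ within a factor of three of the present limit. Observing both lepton flavor violation and non-standard $0\nu\beta\beta$ decay, as proposed in Ref. [4], is therefore not sufficient to exclude high-scale baryogenesis.

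The effective theory misses this outcome. There the washout rate in Hubble units grows as $M_0A_7^2T^5$. This combination reaches one near 1.8 TeV, and the growth is assumed to continue up to $A_7^{-1/3}\approx490$ TeV. In model D it stops at the mediator masses. On-shell production does not make up the difference, since that is the contribution computed in Result 1.

The two models differ for a structural reason. In model M, the product $|g_Qg_e|^2$ controls both the decay amplitude and the rate of an LNV scattering. The washout is then at least linear in the amplitude. In model D, the amplitude contains one power of $y$ and the washout contains two. Large lepton-number-conserving couplings enhance the former and leave the latter unchanged.

Equation (21) can also be read as a prediction. In the regime of Result 1, the condition $W<18$ requires

$$
\Lambda<2.5\ \mathrm{TeV}\left(\frac{|g_Qg_e|}{0.1}\right)^{2/5}\left(\frac{T_{1/2}}{10^{27}\ \mathrm{yr}}\right)^{1/5}.\tag{22}
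$$

Conversely, replacing 2.5 TeV by 1.1 TeV guarantees $W<1$. The necessary and sufficient conditions thus differ by about a factor of two in mass. If this mechanism is observed and leptogenesis occurred at a high scale, the mediators must be far lighter than the operator scale of 490 TeV.

## VII. Conclusions

Whether a TeV-scale $0\nu\beta\beta$ signal excludes leptogenesis depends on how the mediators break lepton number.

For the Majorana singlet of Ref. [6], we have replaced a numerical exclusion at sample spectra by an inequality that is independent of the individual couplings. It includes the asymmetry carried by the scalar, which also reveals a viable region at small $g_Q$.

For a Dirac singlet, we have given an explicit counterexample to the general inference. It has TeV-scale masses, a standard thermal history, equilibrated flavors and no additional conserved charge. Its signatures are a $0\nu\beta\beta$ rate above the light-neutrino expectation, a dijet resonance, and opposite-sign $eejj$ events without a same-sign counterpart.

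Our rates are of leading order, and our collider remarks rest on published limits and cross sections. Singlets lighter than the stated ranges are not covered.

## Appendix A: Reaction densities

### 1. Dirac singlet

Summed over spin and isospin, the squared amplitude for $\Psi\to\overline L_e\overline H$ is $2|y|^2m_F^2$. Let $xT$ and $x'T$ be the energies of the Higgs and the lepton, and let $z=m_F/T$. The angular integrals give

$$
\gamma=\frac{|y|^2m_F^2T^2}{16\pi^3}\int_0^\infty\! dx\,dx'\;\theta(4xx'-z^2)\,\Phi,\qquad
\Phi=\frac{e^{-x-x'}}{(1+e^{-x-x'})(1+e^{-x'})(1-e^{-x})}.\tag{A1}
$$

Inserting this into Eq. (8) with $n=2$ yields

$$
\kappa=\frac3{\pi^3}\int_{m_F/T_1}^{m_F/T_{\rm sph}}\frac{z^2dz}{\chi}\int dx\,dx'\;\theta(4xx'-z^2)\,\Phi .\tag{A2}
$$

Because $(1+e^{-x-x'})(1-e^{-x})\le1$, the statistical factor satisfies

$$
\frac{e^{-x}}{e^{x'}+1}\le\Phi\le\frac{e^{-x'}}{e^x-1}.
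$$

Taken over all $z>0$, the $z$ integral is $\int z^2\theta\,dz=\frac83(xx')^{3/2}$. The remaining integrals of the upper and lower bounds are, respectively,

$$
\frac{3\pi}2\,\zeta(5/2)=\frac{3\pi}2\times1.342,\qquad
\frac{3\pi}2\,(1-2^{-3/2})\,\zeta(5/2)=\frac{3\pi}2\times0.867 .
$$

For the lower bound we must subtract the excluded temperatures. For $1\le m_F/\mathrm{TeV}\le10$, these lie within $z<1/2$ and $z>7.5$. The lower bound on $\Phi$ is at most $e^{-x-x'}$, for which the inner integral in Eq. (A2) equals $zK_1(z)$.

Using $zK_1\le1$ for small $z$ and $K_1\le K_2$ for large $z$, the excluded part is at most

$$
\tfrac1{24}+7.5^3K_3(7.5)<0.05\times\tfrac{3\pi}2 .
$$

Combining these estimates with Eq. (10),

$$
\frac9{2\pi^2}\cdot\frac3{29}\cdot0.817<\kappa<\frac9{2\pi^2}\cdot\frac{11}{79}\cdot1.342 ,
$$

which implies Eq. (11).

### 2. Majorana singlet

Here we use Boltzmann statistics for the rates, as in Ref. [6].

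Consider $Fd\to LQ$ and $F\overline Q\to L\bar d$. Let $\tau=-t$, which ranges over $0\le\tau\le s-m_F^2$. Summed over spin, color, isospin and flavor, each process has

$$
|\mathcal M|^2=6g_L^2|g_Q|^2\,\frac{\tau\,(m_F^2+\tau)}{(m_S^2+\tau)^2}\ \ge\ \frac{6a\,\tau}{m_F^2+\tau},\qquad
a=g_L^2|g_Q|^2\min\Big(1,\frac{m_F^4}{m_S^4}\Big).\tag{A3}
$$

Since $g_L\ge|g_e|$, Eq. (3) gives $a\ge A_9m_F\min(m_S,m_F)^4$.

The reaction density is

$$
\gamma_t=\frac T{64\pi^4}\int ds\,\sqrt s\,K_1(\sqrt s/T)\,\frac1{8\pi s}\int d\tau\,|\mathcal M|^2
=\frac{T^2}{256\pi^5}\int_0^\infty d\tau\,|\mathcal M|^2K_0(\xi),
$$

where $\xi=\sqrt{m_F^2+\tau}/T$ and the $s$ integral was done first. Using Eq. (A3) and $\xi-z^2/\xi\ge\xi-z$,

$$
\gamma_t\ge\frac{3aT^4}{64\pi^5}\int_z^\infty(\xi-z)K_0(\xi)\,d\xi=\frac{3aT^4}{64\pi^5}\,\mathrm{Ki}_2(z).
$$

The two processes together give $G_t\ge24\gamma_t/T^3$. Therefore

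$$
\frac4{79}G_t\ge\lambda_0\equiv\frac9{158\pi^5}\,aT\,\mathrm{Ki}_2(z).\tag{A4}
$$

It remains to show that the second entry of Eq. (14) also exceeds $\lambda_0$ for $1\le z\le2$. We have $\mathrm{Ki}_2(1)=0.274$, and both squared couplings are at most $4\pi$. Hence

$$
\lambda_0\le6.5\times10^{-4}\min\big(g_L^2,|g_Q|^2\big)\,T .\tag{A5}
$$

*Case $m_S\ge m_F/2$.* Put $z_S=m_S/T\ge1/2$. The decay $S\to Q\bar d$ gives

$$
G_Q\ge\frac{9}{4\pi^3}\,|g_Q|^2\,T\,z_S^3K_1(z_S).
$$

Since $z^2K_2(z)$ is decreasing,

$$
\sigma_S=\frac3{\pi^2}z_S^2\sum_{j\ge1}K_2(jz_S)\le\frac12z_S^2K_2(z_S).
$$

Also $K_1/K_2\ge z_S/(z_S+2)$. It follows that

$$
\frac{19\,G_Q}{79\,\sigma_S}\ge0.034\,|g_Q|^2T\,\frac{z_S^2}{z_S+2}\ge3.4\times10^{-3}\,|g_Q|^2T .
$$

*Case $m_S<m_F/2$.* The decay $F\to LS$ gives

$$
G_L\ge\frac3{4\pi^3}\,g_L^2\,T\,z^3K_1(z)\Big(1-\frac{m_S^2}{m_F^2}\Big)^2 .
$$

On the interval, $z^3K_1(z)\ge0.60$. With $\sigma_S\le1$,

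$$
\frac{19\,G_L}{79\,\sigma_S}\ge1.9\times10^{-3}\,g_L^2T .
$$

In both cases the bound exceeds Eq. (A5). Thus $\lambda\ge\lambda_0$, which proves Eq. (15).
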